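\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Xt}{\widetilde{\mathrm{X}}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ran}{Ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
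\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\title{Szeg\H{o} asymptotics for one-dimensional free fermions:\\
optimal regularity, resonant wells and critical energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear statistics of the determinantal point process defined by the spectral projector of a Schr\"odinger operator on $\R$ below an energy $\mu$, in the semiclassical limit. In the one-cut case, we prove strong Szeg\H{o} asymptotics for $C^1$ potentials and all complex test functions in $H^{1/2}$. Both conditions are sharp: the variance diverges if the test function is not $H^{1/2}$ on the droplet, and the result fails for a potential which is H\"older continuous of every order less than~$1$.

In the multi-cut case, without any genericity assumption, the fluctuations split into a Gaussian part and an independent part given by a determinantal process on the set of wells. They are not Gaussian for a symmetric double well with an odd number of particles. We also treat critical values of $\mu$. For real-analytic potentials and smooth test functions, the results cover every energy.
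\end{abstract}

\section{Introduction}

\paragraph{Free fermions.}
The subject of this article is the ground state of a trapped gas of non-interacting fermions on the line, in the regime considered by Deleporte and Lambert \cite{DL1,DL2}. Throughout, $V\in C^1(\R,\R)$ tends to $+\infty$ at $\pm\infty$ and $\mu>\min V$. For $\hbar\in(0,1]$, let
\[
\Pi=\Pi_\hbar=\1_{(-\infty,\mu]}(-\hbar^2\Delta+V),\qquad N=\tr\Pi .
\]
When $N$ fermions fill the range of $\Pi$, their positions form a determinantal process $\X=\sum_{i=1}^N\delta_{x_i}$ with kernel $\Pi(x,y)$, see \cite{Macchi}. Its linear statistics satisfy
\begin{equation}\label{Laplace}
\E\, e^{\X(f)}=\det(\mathrm I+(e^f-1)\Pi),\qquad
\var\X(f)=\frac12\iint|f(x)-f(y)|^2\,\Pi(x,y)^2\dd x\dd y .
\end{equation}
We write $\Xt(f)=\X(f)-\E\X(f)$. As $\hbar\to0$, one has $N\asymp\hbar^{-1}$ and the particles accumulate on the \emph{droplet} $\D=\{V\le\mu\}$.

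The main result of \cite{DL2} is that $\E\,e^{\eta\Xt(f)}$ has a Gaussian limit when $V$ is smooth, $\D$ is an interval, $V'\neq0$ on $\{V=\mu\}$, $f\in C^\infty_c$ and $\eta$ is small. Several intervals are allowed in \cite[Theorem 2]{DL2}, for almost every perturbation of $V$ and along sequences of $\hbar$. Two cases are left open there: resonant wells, and energies carrying a hyperbolic critical point. Counting statistics are studied in \cite{DL3}, and in the physics literature in \cite{Smith21}; the local statistics at a hyperbolic point are computed in \cite{Smith20}.

\paragraph{Main results.}
We remove the smallness of $\eta$, find the optimal regularity of $f$ and $V$, and settle both open cases.

A connected component $I$ of $\{V<\mu\}$ is called a \emph{well}. If $V'\neq0$ at both ends of $I$, a classical particle with Hamiltonian $\xi^2+V(x)$ and energy $\mu$ has a periodic trajectory $t\mapsto\gamma(t)$ in $\overline I$. With $T_I$ its period, we set
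\begin{equation}\label{Sigma}
f^\circ_I=\frac1{T_I}\int_0^{T_I}f(\gamma(t))\dd t,\qquad
\Sigma_I^2(f)=\frac1{8\pi^2}\int_0^{T_I}\!\!\int_\R\frac{\big(f(\gamma(t+s))-f(\gamma(t))\big)^2}{s^2}\dd s\dd t .
\end{equation}
For real $f$, Plancherel's formula shows that $\Sigma_I^2(f)$ is the variance found in \cite{DL2}. For complex $f$, there is no modulus in \eqref{Sigma}. We write $\Sigma^2=\sum_I\Sigma_I^2$.

\begin{theorem}[One-cut case]\label{thm:one}
Let $V\in C^1$, and suppose that $\{V=\mu\}$ consists of two points $a<b$ at which $V'\ne0$. For every $f\in H^{1/2}(\R,\C)$, locally uniformly in $\eta\in\C$,
\[
\det(\mathrm I+(e^{\eta f}-1)\Pi_\hbar)=\exp\Big(\eta\tr(f\Pi_\hbar)+\frac{\eta^2}2\Sigma^2(f)+\underset{\hbar\to0}{o(1)}\Big).
\]
Conversely, if $f\in L^2(\R,\R)$ and its restriction to $(a,b)$ is not in $H^{1/2}(a,b)$, then $\var\X(f)\to\infty$.
\end{theorem}

This is the counterpart of the sharp form of the strong Szeg\H{o} theorem for Toeplitz determinants \cite[Chap.~6]{Simon}. Note that $f$ may be unbounded and need not vanish at the edges. The assumption on $V$ is optimal in the H\"older scale: by Proposition~\ref{prop:holder}, the theorem fails for some $V\in\bigcap_{\alpha<1}C^\alpha$, even for smooth $f$.

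\begin{example}
For $V(x)=x^2$, the process $\X$ is the spectrum of a GUE matrix. Johansson \cite[Remark 2.5]{Joh} conjectured that the central limit theorem (CLT) only requires the limiting variance to be finite. Sosoe and Wong \cite{SW} proved it for the GUE when $f\in\dot H^{1/2}\cap L^\infty$ is supported in the bulk. For Wigner matrices and Gaussian $\beta$-ensembles, $H^{1/2+\epsilon}$ functions in the bulk are treated in \cite{LS,Zhang}. For the GUE, Theorem~\ref{thm:one} gives all of $H^{1/2}(\R)$, edges included, with convergence of all exponential moments.
\end{example}

With several wells, tunnelling can make the number of particles in each well random. The next result says that this is the only new effect, and that it involves at most one state per well.

\begin{theorem}[Multi-cut case]\label{thm:multi}
Let $V\in C^1$ with $V'\neq0$ on $\{V=\mu\}$, and let $I_1,\dots,I_\ell$ be the wells. There are orthogonal projections $P_\hbar$ of $\R^\ell$ such that, for every $f\in H^{1/2}(\R,\C)$, as $\hbar\to0$,
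\begin{equation}\label{multi}
\E\,e^{\Xt(f)}=e^{\frac12\Sigma^2(f)}\;e^{-\tr(\mathrm FP_\hbar)}\det\big(\mathrm I+(e^{\mathrm F}-1)P_\hbar\big)+o(1),
\qquad \mathrm F=\operatorname{diag}(f^\circ_{I_1},\dots,f^\circ_{I_\ell}).
\end{equation}
For some $c>0$, one has $P_\hbar=0$ whenever $-\hbar^2\Delta+V$ has no eigenvalue in $[\mu-e^{-c/\hbar},\mu]$.
\end{theorem}

Thus $\Xt(f)$ is asymptotically the sum of a Gaussian variable and of an independent centred linear statistic of the determinantal process on $\{1,\dots,\ell\}$ with kernel $P_\hbar$. The generic situation of \cite[Theorem 2]{DL2} corresponds to $P_\hbar=0$. In multi-cut matrix models, the occupation numbers have a discrete Gaussian law \cite{Pastur,BG}; here each of them takes at most two values in the limit.

\begin{example}\label{ex:double}
Let $V$ be even with two wells, for instance $V(x)=x^4-x^2$ and $-\frac14<\mu<0$. Then
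\[
\E\,e^{\Xt(f)}=o(1)+e^{\frac12\Sigma^2(f)}\times\begin{cases}1&\text{if $N$ is even},\\ \cosh\big(\tfrac12(f^\circ_{I_1}-f^\circ_{I_2})\big)&\text{if $N$ is odd}.\end{cases}
\]
Both parities occur for arbitrarily small $\hbar$. For odd $N$, the CLT therefore fails unless $f^\circ_{I_1}=f^\circ_{I_2}$, which answers the question raised in \cite{DL2}.
\end{example}

We now allow any $\mu$. Let $Z=\{V=\mu,\ V'=0\}$ be the \emph{critical set}, and assume that $V$ is $C^2$ near $Z$. A well is \emph{periodic}, \emph{homoclinic} or \emph{heteroclinic} according as zero, one or two of its ends lie in $Z$. In the last two cases, $\Sigma_I^2$ is defined by \eqref{Sigma} with $t$ running over $\R$. For a heteroclinic well, we add the contributions of its two trajectories.

A point $x_*\in Z$ has \emph{finite order} if $V\neq\mu$ and $|x-x_*||V'(x)|\le M|V(x)-\mu|$ on a punctured neighbourhood of $x_*$, for some $M$. This always holds when $V$ is real-analytic. We call $f\in H^{1/2}(\R,\C)$ \emph{admissible} if, near each $x_*\in Z$, either $f$ is constant, or $x_*$ has finite order and $f$ is Lipschitz. We call it \emph{balanced} if, in addition, its increment $\Delta_I(f)$ between the two ends of every heteroclinic well $I$ is zero.

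For balanced $f$ and a non-periodic well $I$, let $f^\circ_I$ be the value of $f$ at a critical end of $I$. The function $f^\circ$ equal to $f^\circ_I$ on each $\overline I$, and to $f$ on $Z$, is locally constant on $\D$. We extend it to $\R$ by its value at the nearest point of $\D$. Then $\X(f^\circ)$ is a finite linear combination of occupation numbers.

\begin{theorem}[Critical case]\label{thm:crit}
Let $\mu>\min V$ be arbitrary, let $V\in C^1$ be $C^2$ near $Z$, and let $f$ be admissible.
\begin{enumerate}
\item If $f$ is balanced, then $\Sigma^2(f)$ converges absolutely, $\var\X(f^\circ)=O(1)$, and
\begin{equation}\label{Szego}
\E\,e^{\Xt(f)}=e^{\frac12\Sigma^2(f)}\,\E\,e^{\Xt(f^\circ)}+\underset{\hbar\to0}{o(1)} .
\end{equation}
If $\D$ is connected, then $\Xt(f^\circ)=0$. If $\D$ has $\ell<\infty$ components, then \eqref{multi} holds, with $\mathrm F$ listing the values of $f^\circ$ on these components.
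\item If $f$ is real and not balanced, then $\var\X(f)\to\infty$ and $\Xt(f)/\sqrt{\var\X(f)}$ converges in law to a standard Gaussian. If moreover $V\in C^\infty$ and $V''\neq0$ on $Z$, then
\begin{equation}\label{loglog}
\var\X(f)\sim\frac{\log\log(1/\hbar)}{2\pi^2}\sum_{I\text{ heteroclinic}}\Delta_I(f)^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
For $V(x)=x^4-x^2$ and $\mu=0$, the droplet is connected and there are two homoclinic trajectories, $\gamma(t)=\pm1/\cosh(2t)$. Every $f\in C_c^\infty$ is balanced, so the CLT holds without normalisation although the period is infinite. If $f(x)=x$ on $[-1,1]$, the limiting variance is $2\pi^{-2}\log2$.
\end{example}

\paragraph{Proof strategy and additional comments.}
We use neither the quantum action-angle theorem nor the cumulant method. The density operator satisfies, up to a small error, a wave equation in the classical time of flight. This is the picture behind bosonization \cite{Tom,BD}, and here it comes from an exact double commutator identity. We deduce that a linear statistic acts on the ground state almost like the generator of a diffeomorphism. An integration by parts then gives an equation for the Laplace transform. It plays the role of the loop equation of \cite{Joh}, used in the manner of Stein's method as in \cite{LLW}. The argument needs no information on individual eigenvalues, which is why it applies to resonant and critical energies.

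Rough test functions require a bound on the tails of $\Pi(x,y)^2$ up to the edges. We obtain it from local energy estimates and Widman's hole-filling argument \cite{Wid}. Bounds on commutators of $\Pi$ with smooth functions were proved by other methods in \cite{FM,DL1,CL}. The decoupling of the wells follows the ideas of \cite{HS}.

Our results have the following limits. We give no rate of convergence, and we do not compute $P_\hbar$ in general. We do not claim that the Lipschitz condition at $Z$ is optimal. At critical points which are not of finite order, we only treat locally constant $f$; Proposition~\ref{prop:plateau} shows that some restriction is needed there, even for smooth $V$ and $f$.

\paragraph{Organisation of the paper.}
Section~\ref{sec:one} contains the proof of Theorem~\ref{thm:one}, with intermediate results stated for general $(V,\mu)$. After recalling the classical dynamics in Section~\ref{sec:classical}, we prove the local estimates in Section~\ref{sec:tools} and the $H^{1/2}$ bound in Section~\ref{sec:moments}. The wave equation is derived in Section~\ref{sec:waves} and applied in Section~\ref{sec:szego}. Lower bounds on the variance are in Section~\ref{sec:lower}. Theorems~\ref{thm:multi} and~\ref{thm:crit} are proved in Sections~\ref{sec:multi} and~\ref{sec:crit}, and the appendix contains the two counterexamples.

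\section{One-cut case -- Proof of Theorem~\ref{thm:one}}\label{sec:one}

In this section we only assume that $V\in C^1$ is $C^2$ near $Z$. When $Z=\emptyset$, every $f\in H^{1/2}$ is balanced. We set
\[
q=\mu-V,\qquad L=-\hbar^2\Delta-q,\qquad d(x)=\dist(x,\{q=0\}),
\]
and fix a real orthonormal basis $(\phi_j)$ with $L\phi_j=e_j\phi_j$. The norm of $L^2(B)$ is denoted by $\|\cdot\|_B$. Constants $C,c>0$ do not depend on $\hbar$, and limits are taken as $\hbar\to0$ unless stated otherwise.

\subsection{Classical dynamics}\label{sec:classical}

The zeros of $q$ outside $Z$ are called \emph{turning points}. A compact set disjoint from $Z$ contains finitely many of them and meets finitely many wells. On a well $I$, the time of flight
\[
\tau(x)=\int^x\frac{\dd y}{2\sqrt{q(y)}}
\]
is a $C^2$ diffeomorphism onto an interval $J$. We regard functions on $I$ as functions on $J$.

A turning point corresponds to a finite end of $J$. Let $x_*\in Z$ be an end of $I$, with $|q''|\le M$ nearby. For $x\in I$ close to $x_*$, the point $x-q'(x)/M$ lies in $\overline I$, and Taylor's formula gives $q'(x)^2\le2Mq(x)$. Hence $\sqrt q$ is Lipschitz in $I$ near $x_*$, and $x_*$ corresponds to an infinite end of $J$.

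Let
\[
A=-\partial_\tau^2=-4q\,\partial_x^2-2q'\partial_x ,
\]
realised on $L^2(J)$ with Neumann conditions at the finite ends. The expression in $x$ makes sense on all of $\R$. The trajectories cover $J$ twice, so that
\begin{equation}\label{Sigma2}
\Sigma_I^2(f)=\frac1{2\pi}\int_Jf\,A^{1/2}f\dd\tau=\frac12\iint_{I^2}(f(x)-f(y))^2k_I(x,y)\dd x\dd y .
\end{equation}
Here $k_I(x,y)=\frac1{2\pi^2}\tau'(x)\tau'(y)\sum_\sigma(\tau(x)-\sigma)^{-2}$, where $\sigma$ runs over the images of $\tau(y)$ under the group generated by the reflections at the finite ends of $J$. In particular,
\begin{equation}\label{klower}
k_I(x,y)\ge\frac{\tau'(x)\tau'(y)}{2\pi^2(\tau(x)-\tau(y))^2}.
\end{equation}
Finally, $I^+$ denotes the open interval obtained from $I$ by adding a small neighbourhood of each of its ends which is a turning point.

\subsection{Semiclassical tools}\label{sec:tools}

We use two classical facts. The first is Weyl's law: there are $O(\hbar^{-1})$ eigenvalues $e_j\le1$, and
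\begin{equation}\label{Weyl}
\hbar\tr(g\Pi)\to\frac1\pi\int g\sqrt{q_+},\qquad g\in C_c(\R).
\end{equation}
Indeed, for real $g$ and $t$ one has $\hbar\tr(L+tg)_-\to\frac2{3\pi}\int(q-tg)_+^{3/2}$, see \cite{Frank}. Then \eqref{Weyl} follows from the variational inequality $t\tr(g\Pi)\ge\tr L_--\tr(L+tg)_-$ by letting $t\to0^\pm$. Since $\var\X(g)\le N\|g\|_\infty^2$, the variable $\hbar\X(g)$ converges in $L^2(\mathbb P)$ to the same limit.

The second is Agmon's estimate: for every neighbourhood $U$ of $\D$, there is $c>0$ such that, for small $\hbar$,
\begin{equation}\label{Agmon}
\sum_{e_j\le c}\Big(\sup_{\R\setminus U}\phi_j^2+\|\phi_j\|^2_{\R\setminus U}\Big)\le e^{-c/\hbar}.
\end{equation}
It follows from the maximum principle, since $\|\phi_j\|_\infty^2\le C/\hbar$ and $(\phi_j^2)''\ge c\hbar^{-2}\phi_j^2$ outside a smaller neighbourhood of $\D$.

For $u\in H^2_{\rm loc}$ and a real cutoff $\chi$, we have
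\begin{equation}\label{IMS}
\hbar^2\|(\chi u)'\|^2-\int q\chi^2|u|^2=\hbar^2\|\chi'u\|^2+\Re\int\chi^2\,\overline u\,Lu .
\end{equation}
Consequently, if $B'$ is the $t$-neighbourhood of an interval $B$ and $Q\ge\sup_{B'}q_++\hbar^2t^{-2}$,
\begin{equation}\label{Cacc}
\hbar^2\|u'\|_B^2\le C\big(Q\|u\|_{B'}^2+Q^{-1}\|Lu\|_{B'}^2\big).
\end{equation}
We also use the local energy
\begin{equation}\label{energy}
E=\hbar^2|u'|^2+q|u|^2,\qquad E'=q'|u|^2-2\Re(\overline{u'}\,Lu).
\end{equation}

Let $B(x,r)=[x-r,x+r]$, and define
\[
Q=Q(x,r)=\sup_{B(x,r)}|q|+\hbar^2r^{-2},\qquad s=s(x,r)=\hbar\sqrt Q/r\le Q .
\]
Thus $\hbar/s$ is the typical time needed to cross $B(x,r)$. Let $w(x,r)$ be the smallest constant such that, for all $u\in H^2_{\rm loc}$,
\begin{equation}\label{w}
|u(x)|^2\le\frac{w(x,r)}r\,\mathcal N(u),\qquad \mathcal N(u)=\int_{B(x,r/2)}\big(|u|^2+s^{-2}|Lu|^2\big).
\end{equation}

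\begin{lem}\label{lem:bulk}
Suppose that $r\sup_{B(x,r)}|q'|\le M(\inf_{B(x,r)}|q|+\hbar^2r^{-2})$. Then $w(x,r)\le C_M$. If also $q<0$ on $B(x,r)$, then $w(x,r)\le C_M\hbar/(r\sqrt Q)$.
\end{lem}

\begin{proof}
Let $B=B(x,r/4)$. By \eqref{Cacc}, $\hbar^2\|u'\|_B^2\le CQ\mathcal N(u)$. If $\inf|q|\le\hbar^2r^{-2}$, then $Q\asymp\hbar^2r^{-2}$, and both claims follow from $|u(x)|^2\le C(r^{-1}\|u\|_B^2+r\|u'\|_B^2)$. Otherwise $q$ has constant sign, $|q|\asymp Q$ and $|q'/q|\le2M/r$ on $B(x,r)$.

If $q<0$, we apply \eqref{IMS} with $\chi(x)=1$ and $\supp\chi\subset B$, which gives
\[
\hbar^2\|(\chi u)'\|^2+Q\|\chi u\|^2\le C\hbar^2r^{-2}\mathcal N(u).
\]
We conclude by $|u(x)|^2\le2\|\chi u\|\|(\chi u)'\|$.

If $q>0$, then \eqref{energy} gives $|E'|\le Cr^{-1}E+r\hbar^{-2}|Lu|^2$. By Gr\"onwall's lemma, $E(x)\le C(E(y)+r\hbar^{-2}\|Lu\|_B^2)$ for $y\in B$. Averaging over $y$ yields $E(x)\le CQ\mathcal N(u)/r$, and $|u(x)|^2\le CE(x)/Q$.
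\end{proof}

\begin{lem}[Turning points]\label{lem:edge}
Let $K$ be a compact set disjoint from $Z$. There are $r_0>0$ and $\beta\in(0,\frac12]$ such that
\[
w(x,r)\le C\big(1+r/d(x)\big)^{1-\beta},\qquad x\in K,\quad r\le r_0 .
\]
\end{lem}

\begin{proof}
Take $r_0$ so small that, within distance $2r_0$ of $K$, one has $|q|\asymp d$, and $|q'|\asymp1$ wherever $d\le2r_0$. Then $Q(x,t)\asymp d(x)+t+\hbar^2t^{-2}$ for $t\le r_0$. Let $t_x=\max(d(x),\hbar^{2/3})$. Lemma~\ref{lem:bulk} applies, with a fixed $M$, at every radius $t\le\min(t_x/2,r_0)$. If $t_x\ge r/16$, we use it with $t=r/32$ and get $w(x,r)\le C$.

Suppose that $t_x<r/16$, and place the nearest turning point at the origin. Let $R=r/4$ and
\[
m(t)=\int_{-t}^t|u|^2,\qquad\lambda=\hbar^{-2}\int_{-R}^R|Lu|^2 .
\]
For $\hbar^{2/3}\le t\le R/4$, we integrate $E'$ against a cutoff equal to $1$ on $[-2t,2t]$ and supported in $[-3t,3t]$. As $q'$ has constant sign,
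\[
c\,m(t)\le\frac Ct\int_{2t\le|y|\le3t}|E|+2\int_{-3t}^{3t}|u'||Lu| .
\]
We apply \eqref{Cacc} with $Q=Ct$ and use $\hbar^2\le t^3$. The first term is at most $C(m(4t)-m(t)+t\lambda)$, and the second is at most $C(\sqrt{t\lambda\,m(4t)}+t\lambda)$. Hence
\[
m(t)\le C_1(m(4t)-m(t))+\tfrac12m(4t)+C_2t\lambda .
\]
With $\theta=(C_1+\frac12)/(C_1+1)\in[\frac12,1)$, the increasing function $\mathcal M(t)=m(t)+C_2t\lambda$ satisfies $\mathcal M(t)\le\theta\mathcal M(4t)$. Writing $\theta=4^{-\beta}$, we obtain $\mathcal M(t)\le C(t/r)^\beta\mathcal M(R)$ for $\hbar^{2/3}\le t\le R$.

Finally, $s(x,t)^{-2}\asymp t\hbar^{-2}$ for $t=t_x/2$ and for $t=r$. Lemma~\ref{lem:bulk} at radius $t_x/2$ gives
\[
|u(x)|^2\le Ct_x^{-1}\mathcal M(2t_x)\le Cr^{-1}(r/t_x)^{1-\beta}\mathcal N(u).\qedhere
\]
\end{proof}

The constant $w$ controls both the tails of the kernel and the density of states near the Fermi level,
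\[
\rho(x)=\sum_j\frac{\phi_j(x)^2}{1+e_j^2/\hbar^2}.
\]

\begin{lem}\label{lem:tail}
With an absolute constant $C$, for all $x$ and $r$,
\[
\int_{|y-x|\ge r}\Pi(x,y)^2\dd y\le C\,\frac{w(x,r)}r,\qquad
\rho(x)\le\frac{w(x,r)}r\max\Big(1,\frac{r^2}{Q(x,r)}\Big).
\]
\end{lem}

\begin{proof}
The second bound holds because $\rho(x)$ is the best constant in $|u(x)|^2\le\rho(x)(\|u\|^2+\hbar^{-2}\|Lu\|^2)$.

For the first, let $v\in C_c^\infty(\R,\R)$ vanish on $B(x,r)$, with $\|v\|=1$. By duality and \eqref{w}, it suffices to prove that $\|L\Pi v\|_{B(x,r/2)}\le Cs$. We have $L\Pi=\frac12(L-|L|)$ and $|L|=\frac2\pi\int_0^\infty\big(1-t^2(L^2+t^2)^{-1}\big)\dd t$. Therefore, on $B(x,r)$,
\[
L\Pi v=\frac1\pi\int_0^\infty t\,\Im u_t\dd t,\qquad u_t=(L-\i t)^{-1}v,\qquad\|u_t\|\le t^{-1}.
\]
On this interval $Lu_t=\i tu_t$. Let $\chi$ be a cutoff supported in $B(x,r)$, with $0\le\chi\le1$ and $|\chi'|\le C/r$. By \eqref{IMS}, $\hbar\|(\chi u_t)'\|\le C\sqrt Q\|u_t\|_{\supp\chi}$, so that
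\[
t\|\chi u_t\|^2=\Im\int\chi^2\,\overline{u_t}\,Lu_t=2\hbar^2\Im\int\chi'\,\overline{u_t}\,(\chi u_t)'\le Cs\|u_t\|^2_{\supp\chi}.
\]
Four nested cutoffs give $t\|u_t\|_{B(x,r/2)}\le C\min(1,s^2/t^2)$, and the integral of this bound is $O(s)$.
\end{proof}

These lemmas give three bounds on $\rho$.
\begin{itemize}
\item On a compact set disjoint from $Z$, one has $\rho\le Cd^{\beta-1}$ (take $r=r_0$).
\item If $q(x)<0$, then $\rho(x)\to0$ (take $r$ small and fixed).
\item In a well, near a critical end, $\rho\le Cq^{-1/2}$. Indeed, $\sqrt q$ is Lipschitz there, so Lemma~\ref{lem:bulk} applies with $r=c\sqrt{q(x)}$.
\end{itemize}
On a well $I$, let $W$ be the sum of $q^{-1/2}$ and of the terms $|x-a|^{\beta-1}$, where $a$ runs over the ends of $I$ which are turning points. Let $\|h\|_W^2=\int_I|h|^2W$. By dominated convergence and the Sobolev inequality on $J$,
\begin{equation}\label{rho}
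\limsup\int|h|^2\rho\le C\|h\|_W^2\quad\text{for }h\in C_c(I^+),\qquad \|h\|_W\le C\|h\|_{H^1(J)}\quad\text{for }h\in H^1(J).
\end{equation}

\subsection{Exponential moments}\label{sec:moments}

The following is a variant of the concentration inequality of \cite{BrDu} which allows unbounded functions.

\begin{lem}\label{lem:exp}
For real $f\in L^2+L^\infty$,
\[
\log\E\,e^{\Xt(f)}\le\iint\big(\cosh(f(x)-f(y))-1\big)\Pi(x,y)^2\dd x\dd y .
\]
In particular, $\log\E\,e^{\Xt(f)}\le\cosh(2\|f\|_\infty)\var\X(f)$.
\end{lem}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $f$ is bounded. Let $M_\pm=\Pi e^{\pm f}\Pi$, acting on $\Ran\Pi$, so that $\E\,e^{\pm\X(f)}=\det M_\pm$. Jensen's inequality gives $\E\,e^{-\Xt(f)}\ge1$, and the eigenvalues of $M_+M_-$ are positive. Hence
\[
\log\E\,e^{\Xt(f)}\le\log\det(M_+M_-)\le\tr(M_+M_-)-N=\iint(e^{f(x)-f(y)}-1)\Pi(x,y)^2\dd x\dd y .
\]
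It remains to symmetrise.
\end{proof}

We measure the size of a test function by the seminorm
\[
[h]_\hbar=\sup_{p\ge2}\frac1p\Big(\iint|h(x)-h(y)|^p\,\Pi(x,y)^2\dd x\dd y\Big)^{1/p}.
\]
By \eqref{Laplace} and Lemma~\ref{lem:exp},
\begin{equation}\label{small}
\var\X(h)\le2[h]_\hbar^2,\qquad\text{and}\qquad \E\big|e^{\Xt(h)}\big|\le e\quad\text{if }[h]_\hbar\le\tfrac16 .
\end{equation}
We will also use that $|e^a-e^b|\le|a-b|(|e^a|+|e^b|)$, whence
\begin{equation}\label{cont}
\big|\E\,e^{\Xt(f)}-\E\,e^{\Xt(g)}\big|\le\sqrt{\var\X(f-g)}\,\big(\|e^{\Xt(f)}\|_{L^2(\mathbb P)}+\|e^{\Xt(g)}\|_{L^2(\mathbb P)}\big).
\end{equation}

\begin{prop}\label{prop:H12}
Let $U$ be a neighbourhood of $Z$ (possibly empty if $Z=\emptyset$). For small $\hbar$, every $h\in H^{1/2}(\R,\C)$ which vanishes on $U$ satisfies $[h]_\hbar\le C\|h\|_{H^{1/2}}$.
\end{prop}

\begin{proof}
For $j\ge0$, let $\mathcal B_j$ be the family of intervals $2^{1-j}[i,i+2]$, $i\in\Z$. Set $\osc_n(h,B)=\inf_{a\in\C}(|B|^{-1}\int_B|h-a|^n)^{1/n}$. We first check that, for $n\ge2$,
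\begin{equation}\label{osc}
\|h\|_{L^n}+\Big(\sum_{j\ge0}\sum_{B\in\mathcal B_j}\osc_n(h,B)^2\Big)^{1/2}\le Cn\|h\|_{H^{1/2}} .
\end{equation}
Let $h=\sum_{k\ge0}h_k$ be a Littlewood--Paley decomposition and $a_k=2^{k/2}\|h_k\|$, so that $\sum a_k^2\asymp\|h\|^2_{H^{1/2}}$. Bernstein's inequality $\|h_k\|_{L^n}\le C2^{-k/n}a_k$ handles the first term. For the second, we use
\[
\sum_{B\in\mathcal B_j}\sup_B|g|^2\le C(2^j\|g\|^2+\|g\|\|g'\|).
\]
For $k\le j$, taking $g=h_k'$ gives $\sum_B\osc_n(h_k,B)^2\le C2^{k-j}a_k^2$. For $k>j$, taking $g=h_k$ and applying H\"older's inequality gives
\[
\sum_B\osc_n(h_k,B)^2\le\Big(\sum_B|B|^{-1}\|h_k\|_B^2\Big)^{2/n}\Big(\sum_B\sup_B|h_k|^2\Big)^{1-2/n}\le C2^{-2(k-j)/n}a_k^2 .
\]
Minkowski's and Young's inequalities now yield \eqref{osc}.

If $h$ vanishes on a fixed neighbourhood of $\D$, the double integral in $[h]_\hbar$ is at most $2^p\int|h|^p\Pi(x,x)\dd x$, and we conclude by \eqref{Agmon} and \eqref{osc}. Using a cutoff, we may thus assume that $h$ is supported in a fixed compact set disjoint from $Z$. Let $K$ be a compact neighbourhood of this set, still disjoint from $Z$. Take $r_0=2^{-j_0}$ small enough for Lemma~\ref{lem:edge}, and smaller than the distance from this set to $\R\setminus K$.

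Let $m=2/\beta$ and $n=pm$. The conjugate exponent satisfies $(1-\beta)m'<1$, so
\[
r^{-1}\int_{B\cap K}w(x,r)^{m'}\dd x\le C\qquad\text{whenever }|B|=4r,\ r\le r_0 .
\]
By Lemma~\ref{lem:tail} and H\"older's inequality, the pairs with $|x-y|\ge r_0$ contribute at most $C2^p\|h\|_{L^n}^p$ to the double integral.

Next, let $r=2^{-j}<r_0$. A pair with $r\le|x-y|<2r$ and $h(x)\ne h(y)$ lies in $(B\cap K)^2$ for some $B\in\mathcal B_j$. For any constants $a_B$, these pairs contribute at most
\[
C2^p\sum_{B\in\mathcal B_j}\frac1r\int_{B\cap K}|h(x)-a_B|^p\,w(x,r)\dd x .
\]
Optimising in $a_B$ after H\"older's inequality, this is at most $C2^p\sum_{B}\osc_n(h,B)^p$. Since $p\ge2$, summing over $j$ and using \eqref{osc} gives the bound $(Cp\|h\|_{H^{1/2}})^p$.
\end{proof}

\subsection{Density waves}\label{sec:waves}

Consider the Hilbert space of square-summable arrays indexed by the pairs $(k,j)$ with $e_j\le0<e_k$. For a bounded function $h$, define an array $\Phi(h)$, and define a positive multiplication operator $\Lambda$, by
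\[
\Phi(h)_{kj}=\int\phi_k\,h\,\phi_j,\qquad\Lambda_{kj}=\frac{e_k-e_j}\hbar .
\]
Then $\|\Phi(h)\|^2=\var\X(h)$. Since $\hbar\Lambda_{kj}=|e_k|+|e_j|$, we also have
\begin{equation}\label{low}
\|(1+\Lambda)^{-1}\Phi(h)\|^2\le\int|h|^2\rho .
\end{equation}
In what follows, $G$ is a smooth function with $G'\in C_c^\infty$. The array $\Lambda\Phi(G)$ consists of matrix elements of the antisymmetric operator
\[
D_G=\hbar^{-1}[L,G]=-\hbar(2G'\partial_x+G''),\qquad\text{which satisfies}\quad u\,D_Gu=-\hbar(G'u^2)' .
\]
For real smooth $h$ and real $G$, antisymmetry and an integration by parts give the sum rule
\begin{equation}\label{sumrule}
\langle\Phi(h),\Lambda\Phi(G)\rangle=\sum_{e_j\le0}\int h\,\phi_j\,D_G\phi_j=\hbar\tr(h'G'\Pi).
\end{equation}
Taking $h=G$ and separating the pairs with $\Lambda_{kj}>\kappa$ from the others, we obtain for every $\kappa>0$, and also for complex $G$,
\begin{equation}\label{split}
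\var\X(G)\le\kappa^{-1}\hbar\tr(|G'|^2\Pi)+\sum_{|e_j|\le\kappa\hbar}\|G\phi_j\|^2 .
\end{equation}
With $\kappa=1$, by \eqref{Weyl} and \eqref{rho},
\begin{equation}\label{H1}
\limsup\|\Phi(h)\|\le C\|h\|_{H^1(J)},\qquad h\in C_c^\infty(I^+).
\end{equation}

\begin{lem}\label{lem:count}
For every $c>0$, the number of $j$ with $|e_j|\le e^{-c/\hbar}$ is $O(1)$. If $\chi\in C_c^\infty$ is locally constant near $\D$, then $\var\X(\chi)=O(1)$.
\end{lem}

\begin{proof}
Let $u$ be a unit vector in the span of these $\phi_j$, and let $B$ be a bounded interval containing $\D$ in its interior. By \eqref{Agmon}, $\|u\|_B\ge\frac12$. If $u(y)=u'(y)=0$ for some $y\in B$, Gr\"onwall's lemma gives $|u(x)|\le C\hbar^{-1}e^{(C_0|x-y|-c)/\hbar}$ on $B$. So $u$ and $u'$ cannot both vanish at all points of a grid of mesh $c/(2C_0)$ in $B$. This bounds the dimension. The second claim follows from \eqref{split} and \eqref{Agmon}, with $\kappa=e^{-c/\hbar}$ and $c$ small.
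\end{proof}

\begin{lem}[Wave equation]\label{lem:wave}
One has $\Lambda^2\Phi(G)=\Phi(AG)+\mathcal R$, with $\|(1+\Lambda)^{-1}\mathcal R\|\le C\hbar^{1/2}\|G'\|_{C^3}$.
\end{lem}

\begin{proof}
A direct computation, valid on the eigenfunctions since they are $C^3$, gives
\[
\hbar^{-2}[L,[L,G]]=AG-2(G''L+LG'')-\hbar^2G'''' ,
\]
where $AG$ acts by multiplication. Hence $\mathcal R_{kj}=-2(e_k+e_j)\Phi(G'')_{kj}-\hbar^2\Phi(G'''')_{kj}$. We conclude by $|e_k+e_j|\le\hbar\Lambda_{kj}$ and $\|\Phi(h)\|^2\le N\|h\|_\infty^2$.
\end{proof}

Since $\Lambda\ge0$, we can take a square root in this equation. For $h\in C_c^\infty(I^+)$ and $\omega>0$, write $\Lambda-\omega=(\Lambda+\omega)^{-1}(\Lambda^2-\omega^2)$. Then Lemma~\ref{lem:wave}, \eqref{low} and \eqref{rho} give
\begin{equation}\label{mode}
\limsup\|(\Lambda-\omega)\Phi(h)\|\le C(1+\omega^{-1})\|(A-\omega^2)h\|_W .
\end{equation}

\begin{prop}\label{prop:conj}
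Let $f\in C_c^\infty(I^+,\C)$, with $f_I^\circ=0$ if the well $I$ is periodic. For every $\delta>0$, there is $G\in C_c^\infty(I^+,\C)$ such that
\[
\limsup\|\Phi(f)-\Lambda\Phi(G)\|\le\delta,\qquad\Big|\frac1\pi\int_If'G'\sqrt q-\Sigma_I^2(f)\Big|\le\delta .
\]
\end{prop}

\begin{proof}
We approximate $A^{-1/2}f$. The function $f$ lies in $H^1(J)$ and is orthogonal to $\ker A$. So, for $\kappa$ large, $F=\1_{(1/\kappa,\kappa]}(A^{1/2})f$ is arbitrarily close to $f$ in $H^1(J)$. Divide $(1/\kappa,\kappa]$ into $n$ equal intervals with right endpoints $\omega_i$, and let $F=\sum_iF_i$ be the corresponding orthogonal decomposition. By \eqref{rho} and the Cauchy--Schwarz inequality,
\begin{equation}\label{packets}
\sum_i\|(A-\omega_i^2)F_i\|_W\le C_\kappa n^{-1}\sum_i\|F_i\|_{L^2(J)}\le C_\kappa n^{-1/2}\|f\|_{L^2(J)} .
\end{equation}

Each $F_i$ is smooth on $\overline J$, has all its derivatives in $L^2\cap L^\infty$, and satisfies the Neumann condition. We claim that it can be approximated by functions $h_i\in C_c^\infty(I^+)$ in the norm $\|\cdot\|_{H^1(J)}+\|A\,\cdot\|_W$. Let $\zeta\in C_c^\infty(\R)$ be equal to $1$ near $0$, and let $k\to\infty$. At infinite ends, multiply $F_i$ by $\zeta(\tau/k)$. At a finite end, say $\tau=0$, add $(F_i(0)-F_i)\zeta(k\tau)$, which is bounded in $C^2(\overline J)$ and has shrinking support. The resulting functions converge to $F_i$ in the stated norm. They are $C^2$ in $x$, constant near the turning points and zero near the critical ends. It remains to extend them to $C_c^2(I^+)$ and to mollify.

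Set $G=\sum_ih_i/\omega_i$. Then
\[
\Phi(f)-\Lambda\Phi(G)=\Phi\Big(f-\sum_ih_i\Big)+\sum_i\omega_i^{-1}(\omega_i-\Lambda)\Phi(h_i).
\]
By \eqref{H1}, \eqref{mode} and \eqref{packets}, this is as small as we wish if we choose first $\kappa$, then $n$, then the $h_i$. With the same choices,
\[
\frac1\pi\int_If'G'\sqrt q=\frac1{2\pi}\int_J\partial_\tau f\,\partial_\tau G\dd\tau
\quad\text{is close to}\quad\frac1{2\pi}\sum_i\omega_i^{-1}\int_JF_i\,AF_i\dd\tau ,
\]
which is close to $\Sigma_I^2(f)$ by \eqref{Sigma2}.
\end{proof}

\subsection{Strong Szeg\H{o} asymptotics}\label{sec:szego}

The next lemma turns Proposition~\ref{prop:conj} into an approximate Gaussian integration by parts.

\begin{lem}\label{lem:stein}
Let $f$ be bounded, and let $Y=Y(x_1,\dots,x_N)$ be a $C^1$ function which is bounded together with its gradient. Then
\[
\Big|\E\big[Y\,\Xt(f)\big]-\hbar\,\E\sum_iG'(x_i)\,\partial_iY\Big|\le\|\Phi(f)-\Lambda\Phi(G)\|\,\|Y\|_{L^2(\mathbb P)} .
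\]
\end{lem}

\begin{proof}
The joint density of the particles is $\Psi^2$, where $\Psi$ is the normalised Slater determinant of $(\phi_j)_{e_j\le0}$. Let $\Psi_{kj}$ be obtained from $\Psi$ by replacing $\phi_j$ with $\phi_k$, where $e_j\le0<e_k$. These functions are orthonormal. Let $\mathbf D$ be the sum of the operators $D_G$ acting on each variable. Since $\tr(D_G\Pi)=0$, multilinearity gives
\[
\Xt(f)\Psi=\sum_{k,j}\Phi(f)_{kj}\Psi_{kj},\qquad\mathbf D\Psi=\sum_{k,j}(\Lambda\Phi(G))_{kj}\Psi_{kj}.
\]
On the other hand, $\Psi\,\mathbf D\Psi=-\hbar\sum_i\partial_i(G'(x_i)\Psi^2)$. We integrate $(\Xt(f)\Psi-\mathbf D\Psi)Y\Psi$ over $\R^N$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $f\in C_c^\infty(\R,\C)$ be locally constant near $Z$ and balanced. Then $\var\X(f)$ and $\var\X(f^\circ)$ are bounded, and \eqref{Szego} holds.
\end{prop}

\begin{proof}
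Only finitely many wells $I$ have a closure which meets $\supp f'$. For each of them, let $f_I\in C_c^\infty(I^+)$ be equal to $f-f_I^\circ$ on $I$ and near its turning points. This is possible because $f-f^\circ_I$ vanishes near the critical ends of $I$. Choosing the $I^+$ disjoint, we get
\[
f=g+\chi,\qquad g=\sum_If_I,
\]
where $\chi\in C_c^\infty$ coincides with $f^\circ$ near $\D$. The variances of $\X(g)$ and $\X(\chi)$ are bounded, by \eqref{H1} and Lemma~\ref{lem:count}. By Lemma~\ref{lem:exp}, the variables $Y_t=e^{t\Xt(g)+\Xt(\chi)}$, $t\in[0,1]$, are bounded in $L^2(\mathbb P)$.

Let $\varphi(t)=\E Y_t$, and let $G$ be the sum of the functions given by Proposition~\ref{prop:conj} for the $f_I$. By Lemma~\ref{lem:stein},
\[
\varphi'(t)=\E\big[Y_t\,\Xt(g)\big]=\E\big[Y_t\,\hbar\X\big(G'(tg'+\chi')\big)\big]+O(\delta)+o(1).
\]
Since $\chi'=0$ on $\D$, Weyl's law shows that $\hbar\X(G'(tg'+\chi'))$ converges in $L^2(\mathbb P)$ to $t\Sigma^2(f)+O(\delta)$. As $\delta$ is arbitrary, $\varphi'(t)=t\Sigma^2(f)\varphi(t)+o(1)$ uniformly on $[0,1]$. Therefore
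\[
\varphi(1)=e^{\frac12\Sigma^2(f)}\varphi(0)+o(1).
\]
Finally, $\var\X(\chi-f^\circ)\to0$ by \eqref{Agmon}. So $\varphi(0)=\E\,e^{\Xt(f^\circ)}+o(1)$ by \eqref{cont}.
\end{proof}

We may apply this result to $\eta f$. By Vitali's theorem, the error is locally uniform in $\eta\in\C$ and can be differentiated. For real $f$ as in Proposition~\ref{prop:smooth}, this gives
\begin{equation}\label{variance}
\var\X(f)=\Sigma^2(f)+\var\X(f^\circ)+o(1).
\end{equation}

Let us say that a balanced function $f$ is \emph{approximable} if, for every $\delta>0$, there is $f_\delta$ as in Proposition~\ref{prop:smooth} with
\[
f_\delta^\circ=f^\circ,\qquad\|f-f_\delta\|\le\delta,\qquad\limsup\,[f-f_\delta]_\hbar<\delta .
\]

\begin{prop}[Szeg\H{o} asymptotics]\label{prop:szego}
If $f$ is approximable, then $\Sigma^2(f)$ converges absolutely, every exponential moment of $\Xt(f)$ stays bounded as $\hbar\to0$, and \eqref{Szego} holds. Every balanced $f\in H^{1/2}(\R,\C)$ which is locally constant near $Z$ is approximable.
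\end{prop}

\begin{proof}
Given $\eta\in\C$, choose $\delta\le1/(12|\eta|)$. By the Cauchy--Schwarz inequality, \eqref{small} and Lemma~\ref{lem:exp} applied to $f_\delta$, the quantity $\E|e^{\eta\Xt(f)}|$ stays bounded. Writing $f_\delta=f-(f-f_\delta)$, the same argument bounds $\limsup\|e^{\Xt(f_\delta)}\|_{L^2(\mathbb P)}$ independently of small $\delta$. By \eqref{cont},
\[
\limsup\big|\E\,e^{\Xt(f)}-\E\,e^{\Xt(f_\delta)}\big|\le C\delta .
\]
Let $\|h\|_\Sigma^2=\Sigma^2(\Re h)+\Sigma^2(\Im h)$. By \eqref{variance} and \eqref{small}, $\|f_\delta-f_{\delta'}\|_\Sigma\le\sqrt2(\delta+\delta')$. Fatou's lemma in \eqref{Sigma2} then gives $\|f-f_\delta\|_\Sigma\le\sqrt2\delta$. Thus $\|f\|_\Sigma<\infty$ and $\Sigma^2(f_\delta)\to\Sigma^2(f)$, and \eqref{Szego} follows from Proposition~\ref{prop:smooth}.

For the last claim, write $f=g_0+g_1$, where $g_0\in C_c^\infty$ equals $f$ near $Z$. Then $g_1$ is a limit in $H^{1/2}$ of $C_c^\infty$ functions vanishing on a fixed neighbourhood of $Z$, and Proposition~\ref{prop:H12} applies to the differences. These approximations change $f^\circ$ only on a fixed finite family of periodic wells. The changes tend to $0$, because $q^{-1/2}\in L^{3/2}$ on such wells and $H^{1/2}\subset L^3$. We cancel them by adding small multiples of smooth cutoffs of these wells.
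\end{proof}

In the one-cut case, $Z=\emptyset$ and $f^\circ$ is constant, so $\Xt(f^\circ)=0$. Proposition~\ref{prop:szego} applied to $\eta f$, together with Vitali's theorem, proves the first part of Theorem~\ref{thm:one}.

\subsection{Divergence of the variance}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $f\in L^2(\R,\R)$. If $\Sigma_I^2(f)=\infty$ for some well $I$, then $\var\X(f)\to\infty$.
\end{prop}

\begin{proof}
Let $g,h\in C_c^\infty(I,\R)$ have disjoint supports. Polarising \eqref{variance} gives
\begin{equation}\label{weak}
\iint g(x)h(y)\Pi(x,y)^2\dd x\dd y=\iint g(x)h(y)\big(k_I(x,y)-v_\hbar\tau'(x)\tau'(y)\big)\dd x\dd y+o(1).
\end{equation}
Here $v_\hbar=0$ if $I$ is not periodic. Otherwise, $|J|^2v_\hbar$ is the variance of the occupation number of $I$, which is bounded by Lemma~\ref{lem:count}.

For $g,h$ supported in two fixed disjoint compact subintervals of $I$, Lemmas~\ref{lem:edge} and~\ref{lem:tail} and Schur's test bound the left-hand side by $C\|g\|\|h\|$. Hence \eqref{weak} extends to bounded measurable $g,h$ with such supports.

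By \eqref{klower}, the last kernel in \eqref{weak} is at least $k_I/2$ on $\Omega=\{0<|\tau(x)-\tau(y)|<\delta\}$, for some $\delta>0$. We take $\delta=\infty$ if $I$ is not periodic. Truncating $f$ decreases $|f(x)-f(y)|$, and $\Omega$ can be exhausted by closed rectangles with disjoint interiors. By \eqref{Laplace} and monotone convergence,
\[
\liminf\var\X(f)\ge\frac14\iint_\Omega(f(x)-f(y))^2k_I(x,y)\dd x\dd y .
\]
This concludes the proof if $I$ is not periodic.

In the periodic case, let $\omega(s)=\int_0^{T_I}(f(\gamma(t+s))-f(\gamma(t)))^2\dd t$. The right-hand side is at least $c\int_0^\delta\omega(s)s^{-2}\dd s$. As $\omega$ is even and periodic and $\omega(ns)\le n^2\omega(s)$, the finiteness of this integral would imply $\Sigma_I^2(f)<\infty$.
\end{proof}

On a periodic well $I$, one has $q\asymp d$, and $d$ is concave. Hence $|\tau(x)-\tau(y)|\le C|x-y|\max(d(x),d(y))^{-1/2}$, and \eqref{klower} gives $k_I(x,y)\ge c|x-y|^{-2}$. So $\Sigma_I^2(f)=\infty$ if $f\notin H^{1/2}(I)$. This completes the proof of Theorem~\ref{thm:one}.

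\section{Multi-cut case -- Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

By Proposition~\ref{prop:szego}, it remains to find the law of the occupation numbers. We only assume that $\D$ has finitely many components $\D_1,\dots,\D_\ell$, so that the result also applies at critical energies. Let $\1_i$ be the indicator function of the set of points whose nearest component is $\D_i$, and let $N_i=\X(\1_i)$.

\begin{prop}\label{prop:occupation}
There are integers $n_i=n_i(\hbar)$ and orthogonal projections $P_\hbar$ of $\R^\ell$ such that, locally uniformly in $\mathrm t=\operatorname{diag}(t_1,\dots,t_\ell)$ with $t_i\in\C$,
\[
\E\exp\Big(\sum_it_i(N_i-n_i)\Big)=\det\big(\mathrm I+(e^{\mathrm t}-1)P_\hbar\big)+O(\hbar^\infty).
\]
For some $c>0$, one has $P_\hbar=0$ if $L$ has no eigenvalue in $[-e^{-c/\hbar},0]$.
\end{prop}

\begin{proof}
Let $\chi_i\in C_c^\infty$ satisfy $0\le\chi_i\le\1_i$ and $\chi_i=1$ near $\D_i$. By \eqref{Agmon} and \eqref{Cacc}, there is $c>0$ such that
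\[
\|(\1_i-\chi_i)\phi_j\|+\|[L,\chi_i]\phi_j\|\le e^{-2c/\hbar}\qquad\text{if }e_j\le c .
\]
By Lemma~\ref{lem:count}, we can choose $\sigma\in[\frac12e^{-c/\hbar},e^{-c/\hbar}]$ such that $\pm\sigma$ are at distance at least $e^{-c/\hbar}/C$ from the spectrum of $L$. Let $\Pi_-=\1_{(-\infty,-\sigma)}(L)$ and $\Pi_0=\1_{[-\sigma,\sigma]}(L)$. Since
\[
(e_k-e_j)\langle\phi_k,\chi_i\phi_j\rangle=\langle\phi_k,[L,\chi_i]\phi_j\rangle ,
\]
both projections commute with each $\1_i$ up to $O(\hbar^\infty)$. Their ranks are $O(\hbar^{-1})$, so the choice of norm does not matter.

We diagonalise the compressions of the function $\sum_ii\,\1_i$ to $\Ran\Pi_-$ and to $\Ran\Pi_0$. This gives real orthonormal bases of these spaces in which every vector $u$ is \emph{attached} to an index $i$, in the sense that $\|u-\1_iu\|=O(\hbar^\infty)$. Let $n_i$ be the number of basis vectors of $\Ran\Pi_-$ attached to $i$.

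We claim that at most one basis vector of $\Ran\Pi_0$ is attached to $i$. Otherwise, writing $\D_i=[a,b]$, a real unit combination $u$ of two of them vanishes at $a$. Then $v=\chi_iu$ satisfies $\|v\|\ge\frac12$, $v(a)=0$ and $\|Lv\|\le2e^{-c/\hbar}$. Moreover $q\le0$ on $\supp v\setminus[a,b]$.

Integrating $vLv$ over $(-\infty,a)$ shows that $v$ is exponentially small in $H^1(-\infty,a)$. By the equation it is then exponentially small in $H^2(-\infty,a)$, and so is $v'(a)$. On $[a,b]$, the function $E_1=\hbar^2v'^2+(q+\hbar^{2/3})v^2$ satisfies
\[
|E_1'|\le C\hbar^{-2/3}E_1+\hbar^{-2}|Lv|^2 .
\]
Since $\hbar^{-2/3}=o(\hbar^{-1})$, both $v$ and $v'$ are exponentially small on $[a,b]$. Integrating $vLv$ over $(b,\infty)$ then shows that $v$ is exponentially small in $L^2(\R)$. This contradiction proves the claim.

We may therefore identify $\Ran\Pi_0$ with a coordinate subspace of $\R^\ell$. The projection $\Pi-\Pi_-\le\Pi_0$ becomes an orthogonal projection $P_\hbar$ of $\R^\ell$. Up to $O(\hbar^\infty)$ in trace norm, the compression of $e^{\sum t_i\1_i}$ to $\Ran\Pi$ is the direct sum of two blocks. One is diagonal with determinant $e^{\sum t_in_i}$, and the other is $P_\hbar e^{\mathrm t}P_\hbar$. We divide by the first block and take determinants.
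\end{proof}

Differentiating at $\mathrm t=0$ gives $\E N_i=n_i+(P_\hbar)_{ii}+o(1)$. Hence
\[
\E\,e^{\Xt(f^\circ)}=e^{-\tr(\mathrm FP_\hbar)}\det(\mathrm I+(e^{\mathrm F}-1)P_\hbar)+o(1),
\]
and Theorem~\ref{thm:multi} follows from Proposition~\ref{prop:szego}.

In Example~\ref{ex:double}, the variable $N_1-N/2$ is symmetric. By Proposition~\ref{prop:occupation}, it lies in a set of two consecutive values with probability $1-o(1)$. It is therefore asymptotically $0$ if $N$ is even, and $\pm\frac12$ with equal probabilities if $N$ is odd. The eigenvalues are simple and continuous in $\hbar$, so $N$ takes all large integer values.

\section{Critical case -- Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

\subsection{Critical points of finite order}

\begin{lem}\label{lem:finite}
Let $x_*\in Z$ have finite order. If $\delta$ is small, $h$ is $1$-Lipschitz, $h(x_*)=0$ and $\supp h\subset B(x_*,\delta)$, then $[h]_\hbar\le C\delta$.
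\end{lem}

\begin{proof}
Take $x_*=0$. For small $x$ and $r\le|x|/2$, Lemma~\ref{lem:bulk} applies with a fixed $M$, so $\int_{|y-x|\ge r}\Pi(x,y)^2\dd y\le C/r$. In the formula \eqref{Laplace} for the variance, the pairs with $|x-y|\ge\frac12\max(|x|,|y|)$ contribute at most
\[
C\int|h(x)|^2|x|^{-1}\dd x\le C\delta^2 .
\]
For the other pairs, we may assume by symmetry that $|y|\le|x|\le2\delta$. They also contribute $O(\delta^2)$, because $\int_{|y-x|<|x|/2}|x-y|^2\Pi(x,y)^2\dd y\le C|x|$. Since $\|h\|_\infty\le\delta$, the higher moments in $[h]_\hbar$ are bounded as claimed.
\end{proof}

Let $f$ be balanced. By compactness, it is locally constant near $Z$ except at finitely many points $x_*$ of finite order. With $\zeta\in C_c^\infty$ equal to $1$ near $0$, subtract from $f$ the functions
\[
(f-f(x_*))\,\zeta\big((x-x_*)/\delta\big).
\]
They are uniformly Lipschitz, so Lemma~\ref{lem:finite} applies to them. For small $\delta$, this operation does not change $f^\circ$, and it produces a balanced function which is locally constant near $Z$. Hence $f$ is approximable. Part~1 of Theorem~\ref{thm:crit} now follows from Propositions~\ref{prop:smooth}, \ref{prop:szego} and~\ref{prop:occupation}.

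Next, let $f$ be real and admissible, with $\Delta_I(f)\ne0$ for some heteroclinic well. Then $f$ has different limits at the two ends of $J=\R$, so $\Sigma_I^2(f)=\infty$. By Proposition~\ref{prop:lower}, $\var\X(f)\to\infty$.

Choose a real $g\in C_c^\infty$ with $g=f$ on $Z$. The difference $f-g$ is admissible if we also take $g$ locally constant near $Z$. It is then balanced and has bounded variance, so it suffices to prove the CLT for $g$. This is the Costin--Lebowitz--Soshnikov theorem \cite{CoL,Sosh}, and here is a short argument. On a disc where $\|e^{zg}-1\|_\infty<1$, the function $\psi(z)=\log\E\,e^{z\Xt(g)}$ is analytic. By Lemma~\ref{lem:exp}, $\Re\psi(z)\le\psi(\Re z)\le C\var\X(g)$. The Borel--Carath\'eodory inequality then gives
\[
\psi(z)=\big(\tfrac12z^2+O(|z|^3)\big)\var\X(g)
\]
on a smaller disc, which implies the CLT.

\subsection{Hyperbolic critical points}

It remains to prove \eqref{loglog}. We assume that $V\in C^\infty$ and $V''\neq0$ on $Z$, so that $Z$ is finite and $|q|\asymp d^2$ near $Z$. Set $T=\log(1/\hbar)$.

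\begin{lem}\label{lem:hyp}
The number of $j$ with $|e_j|\le\hbar/T$ is $O(1)$.
\end{lem}

\begin{proof}
By \eqref{Agmon}, it suffices to bound the integral of $\varrho=\sum_{|e_j|\le\hbar/T}\phi_j^2\le2\rho$ over a bounded interval. Away from $Z$, we use $\rho\le Cd^{\beta-1}$. Near $Z$, we apply Lemmas~\ref{lem:bulk} and~\ref{lem:tail}. With $r=\sqrt\hbar$, they give $\rho\le C\hbar^{-1/2}$ where $d\le\sqrt\hbar$. With $r=d/2$, they give $\rho\le C\hbar d^{-3}$ where $d\ge\sqrt\hbar$ and $q<0$. These regions contribute $O(1)$.

We are left with finitely many intervals $B$ on which $q>0$ and $\sqrt\hbar\le d\le\delta$. They satisfy $\int_Bq^{-1/2}\asymp T$. Let $u$ be a real unit vector in the span of our eigenfunctions, and consider the Liouville--Green invariant
\[
\mathcal E=v^2+\hbar^2q^{-1}v'^2,\qquad v=q^{1/4}u .
\]
Differentiating, we find
\[
|(\sqrt{\mathcal E})'|\le\hbar^{-1}q^{-1/4}|Lu|+\hbar\,q^{-1/4}|(q^{-1/4})''|\sqrt{\mathcal E}.
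\]
The first term has integral $O(T^{-1/2})$ over $B$. The coefficient of $\sqrt{\mathcal E}$ is $O(\hbar d^{-3})$ and has integral $O(1)$. Hence $\sup_B\mathcal E\le C(\inf_B\mathcal E+T^{-1})$. Moreover, by \eqref{Cacc} on dyadic intervals,
\[
\int_B\mathcal E\,q^{-1/2}\le C\int_B(u^2+\hbar^2q^{-1}u'^2)\le C ,
\]
so $\inf_B\mathcal E\le C/T$. Taking the supremum over $u$ gives $\varrho\le CT^{-1}q^{-1/2}$ on $B$, whose integral is $O(1)$.
\end{proof}

Adding a balanced function, or a bounded function which vanishes near $\D$, changes $\sqrt{\var\X(f)}$ by $O(1)$. We may thus assume that $f$ is smooth and that $f'$ is compactly supported in the union of the heteroclinic wells. Let $\nu$ be the spectral measure of $\Lambda$ for the vector $\Phi(f)$. Its total mass is $\var\X(f)$.

By \eqref{sumrule}, $\nu([1,\infty))=O(1)$. By Lemma~\ref{lem:hyp}, $\nu((0,1/T])=O(1)$. We claim that $\nu([t/2,t])\le C$ for every $t>0$. Indeed, let $S=\1_{[-\hbar t,\hbar t]}(L)$. The operator $S[L,\1_{(x,\infty)}]S$ has norm at most $2\hbar t$. Its rank is at most $2$, since its matrix elements are Wronskians evaluated at $x$. Integrating against $f'(x)$ gives $\int_0^t\omega^2\dd\nu(\omega)\le8t^2\|f'\|_{L^1}^2$, as claimed.

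It follows that $\var\X(f)=O(\log T)$ and that, with $t_0=T^{-1}\log^2T$,
\begin{equation}\label{mt}
\var\X(f)=\frac2\pi\int_{t_0}^1m(t)\dd t+O(\log\log T),\qquad m(t)=\int\frac{\omega\dd\nu(\omega)}{\omega^2+t^2}.
\end{equation}
Here we used that $1-\frac2\pi\int_{t_0}^1\frac{\omega\dd t}{\omega^2+t^2}=O(\min(1,\omega+t_0/\omega))$.

Fix $t\in[t_0,1]$. On each heteroclinic well, the function
\[
v(\tau)=\frac12\int_\R\operatorname{sgn}(\tau-\sigma)\,e^{-t|\tau-\sigma|}\,\partial_\tau f(\sigma)\dd\sigma
\]
solves $(A+t^2)v=Af$. Let $h=v\,\zeta(\tau/(\epsilon T))$ on these wells and $h=0$ elsewhere, where $\zeta\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$. On $\supp h$ we have $q\ge c\hbar^{C\epsilon}$, so $\|h\|_{C^4}\le\hbar^{-1/4}$ for a small fixed $\epsilon$ and small $\hbar$.

The function $G=f-h$ satisfies $(A+t^2)G=t^2f$, up to an error of size $O(e^{-\epsilon tT})$ supported in $\epsilon T\le|\tau|\le2\epsilon T$. By Lemma~\ref{lem:wave}, \eqref{low} and the bound $\rho\le Cq^{-1/2}$,
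\[
(\Lambda^2+t^2)\Phi(G)=t^2\Phi(f)+\mathcal R,\qquad\|(1+\Lambda)^{-1}\mathcal R\|=O(T^{-\infty}).
\]
We take the scalar product with $\Lambda(\Lambda^2+t^2)^{-1}\Phi(f)$ and use \eqref{sumrule}, which gives
\[
t^2m(t)=\hbar\tr(f'G'\Pi)+O(T^{-\infty}).
\]
On $\supp f'\cap I$, we have
\[
\partial_\tau G=\frac t2\int e^{-t|\tau-\sigma|}\partial_\tau f(\sigma)\dd\sigma=\frac t2\Delta_I(f)+O(t^2).
\]
Therefore, by \eqref{Weyl}, uniformly for $t\in[t_0,1]$,
\[
m(t)=\frac1{4\pi t}\Big(\sum_I\Delta_I(f)^2+o(1)\Big)+O(1).
\]
Inserting this in \eqref{mt} proves \eqref{loglog}, and completes the proof of Theorem~\ref{thm:crit}.

\appendix
\section{Sharpness of the hypotheses}

Our first example uses Bragg reflection, in the spirit of the Wigner--von Neumann potentials, to suppress the fluctuations on an interval.

\begin{prop}\label{prop:holder}
Let $\mu=1$. There are a potential $V$, locally H\"older of every order $\alpha<1$, and a sequence $\hbar_n\to0$ with the following properties. One has $V<1$ on $(-1,1)$ and $V(x)=x^2$ for $|x|\ge\frac34$, and $\var\X(f)\to0$ along $(\hbar_n)$ for every $f\in C_c^\infty((-\frac14,\frac14))$.
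\end{prop}

Since $\Sigma^2(f)>0$ for real $f\ne0$ of this kind, Theorem~\ref{thm:one} fails for this potential.

\begin{proof}
Let $\zeta\in C_c^\infty((-\frac34,\frac34),[0,1])$ be equal to $1$ on $[-\frac12,\frac12]$. Start from $q_0=1-x^2$ and $\hbar_0=1$. Given $q_{n-1}$ and $\hbar=\hbar_n$, set
\[
q_n=q_{n-1}+\varepsilon\zeta\cos\vartheta,\qquad\varepsilon=\hbar\log^2\hbar,\qquad\vartheta(x)=\frac2\hbar\int_0^xp,\qquad p=\sqrt{q_{n-1}} .
\]
We take $\hbar_n\le\hbar_{n-1}/2$ so small that $\|q_n-q_{n-1}\|_{C^{1-1/n}}\le2^{-n-2}\hbar_{n-1}$ and that the estimates below hold. Their constants depend only on $n$ and $q_{n-1}$. Then $q=\lim q_n$ has the required regularity, $q\ge\frac3{16}$ on $[-\frac34,\frac34]$, and $\|q-q_n\|_\infty\le\hbar_n$.

Let $u=\phi_j$ with $|e_j|\le n\hbar$, and let $z=e^{-\i\vartheta/2}(p^{1/2}u-\i\hbar p^{-1/2}u')$. On $[-\frac12,\frac12]$, the eigenvalue equation gives
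\[
z'=\frac{\i\varepsilon\cos\vartheta}{2\hbar p}\big(z+\overline z\,e^{-\i\vartheta}\big)+O(|z|).
\]
Since $\varepsilon^2/\hbar\to0$, it follows that
\[
\Theta=\Im z^2-\frac\varepsilon{2p^2}\Big(\sin\vartheta\,\Re z^2+\frac{\sin2\vartheta}4|z|^2\Big)
\quad\text{satisfies}\quad\Theta'=\Big(\frac\varepsilon{2\hbar p}+O(1)\Big)|z|^2 .
\]
For small $\hbar$, we get $\Theta'\ge\frac14\log^2\hbar\,|z|^2\ge\frac18\log^2\hbar\,|\Theta|$. Also $\int_{-1/2}^{1/2}|\Theta|\le C$. Hence $\Theta(\frac14)$ and $-\Theta(-\frac14)$ are at most $Ce^{-c\log^2\hbar}$, and so $\int_{-1/4}^{1/4}u^2\le\hbar^2$.

The inequality \eqref{split} only requires $V$ to be continuous. With $\kappa=n$, it gives $\var\X(f)\le C_f(n^{-1}+\hbar_n)$.
\end{proof}

The second example shows that Theorem~\ref{thm:crit} does not extend to all smooth $V$ and $f$. On a plateau at the Fermi level, there are fluctuations which come neither from $\Sigma^2$ nor from the occupation numbers of the components of the droplet.

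\begin{prop}\label{prop:plateau}
Let $V\in C^\infty$ be even, with $q'<0$ on $(0,1)$, $q=0$ on $[1,2]$ and $q<0$ on $(2,\infty)$. Let $f\in C_c^\infty((1,2),\R)$ be non-zero. Then $\D$ is connected and $\Sigma^2(f)=0$, but $\limsup\var\X(f)>0$.
\end{prop}

\begin{proof}
The only well is $(-1,1)$, so $\Sigma^2(f)=0$. For a sequence of values of $\hbar$ tending to $0$, there is a real unit vector $u$ with $Lu=0$. It is affine on $[1,2]$. Let $\alpha=\|u\|_{[1,2]}$, and define $y\in(0,1)$ by $q(y)=\hbar^2$.

On $[y,2]$ we have $|u''|\le|u|$, so $|u|+|u'|\le C\alpha$ there. On $(0,y]$, the function $u^2+\hbar^2u'^2/q$ is non-decreasing. On $[2,\infty)$, the function $u^2$ is convex and integrable, hence non-increasing. As $u^2$ is even, $|u|\le C\alpha$ on $\R$, and \eqref{Agmon} forces $\alpha\ge c$. Since $u$ is affine and $f$ is not constant on $[1,2]$,
\[
\|[f,u\otimes u]\|_{\rm HS}^2=\iint(f(x)-f(x'))^2u(x)^2u(x')^2\dd x\dd x'\ge c .
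\]
The eigenvalues are strictly increasing in $\hbar$, so $\Pi_\hbar-\Pi_{\hbar'}\to u\otimes u$ as $\hbar'\downarrow\hbar$. As $2\var\X(f)=\|[f,\Pi]\|_{\rm HS}^2$, the variance is bounded below by a positive constant either at $\hbar$ or at values $\hbar'$ arbitrarily close to $\hbar$.
\end{proof}

\end{document}
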